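\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CC}{\mathbb C}

\title{A genus bound for transcendental curves omitted by Fatou--Bieberbach domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A domain in $\CC^2$ biholomorphic to $\CC^2$ can omit a complex line. We give a topological restriction on an arbitrary closed complex curve omitted by such a domain: in every ball that it meets, the genus of the curve is smaller than the number of its irreducible components. No growth condition is imposed. Consequently, a curve of positive genus whose complement has finitely generated fundamental group is never omitted, and the entire functions whose zero set can be omitted are nowhere dense.
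\end{abstract}

\noindent{\bf Key words:} Fatou--Bieberbach domains, Picard-type theorems, transcendental curves, argument principle, $L^2$ harmonic forms.

\section*{Introduction}

\subsubsection*{The problem of omitted curves}

$\bullet$ \ A {\it Fatou--Bieberbach domain} (FB domain) is a proper subdomain of $\CC^2$ biholomorphic to $\CC^2$. A {\it curve} is a nonempty closed analytic subset of $\CC^2$ of pure dimension one. It may be singular, reducible and transcendental. The problem we consider is an analogue of Picard's theorem for injective maps: {\it which curves can an FB domain omit?}

\smallskip
$\bullet$ \ A line can be omitted, as shown by Y.~Nishimura \cite{N} and by J.-P.~Rosay and W.~Rudin \cite{RR}. The case of two crossing lines was posed as a question in \cite{RR}; see also \cite[Problem 4.3]{FK}. E.~Bedford and J.~Smillie \cite{BS} proved that the attracting basins of H\'enon maps meet every algebraic curve.

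For algebraic curves, obstructions come from differential forms on a compactification. This method goes back to K.~Kodaira \cite{K} and to J.~Carlson and P.~Griffiths \cite{CG}. It is not available for a transcendental curve, which has no compactification.

Special transcendental curves that cannot be omitted are known. One can pass a curve through an unavoidable discrete set \cite{RR}, and G.~Buzzard and J.~E.~Forn{\ae}ss \cite{BF} embedded $\CC$ in $\CC^2$ with hyperbolic complement. These constructions impose infinitely many conditions near infinity. This seems natural, since every compact set is omitted by some FB domain. Nevertheless, we show that the topology of a curve inside a single ball can force it to meet all FB domains, however it continues outside the ball.

\subsubsection*{Genus and number of components}

$\bullet$ \ Let $C$ be a curve. We call a convex domain $U\subset\CC^2$ {\it admissible} if it meets $C$ and the group $\pi_1(U\setminus C)$ is finitely generated. Every ball or bidisc that meets $C$ is admissible, because the compact semianalytic set $\overline U$ has a finite triangulation compatible with $C$ and $\partial U$ \cite{Lo}.

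We denote by $k(U)$ the number of irreducible components of $C\cap U$, and by $g(U)\le\infty$ the sum of the genera of their normalizations.

\subsubsection*{Main result}

$\bullet$ \ Our main result is the following inequality.

\begin{theorem}\label{MT}
If a curve $C$ is omitted by an FB domain, then
\begin{equation}\label{ineq}
g(U)\le k(U)-1
\end{equation}
for every admissible domain $U$, in particular for every ball that meets $C$.
\end{theorem}

For a line, \eqref{ineq} is an equality. The theorem solves the problem for all curves of positive genus with finitely generated complement group, and for an open dense set of defining functions.

\begin{corollary}\label{C1}
{\rm a)} Suppose that $\pi_1(\CC^2\setminus C)$ is finitely generated and that the normalization of some component of $C$ has positive genus. Then $C$ meets every FB domain.

{\rm b)} There is an open dense set $\mathcal G\subset\mathcal O(\CC^2)$, in the topology of locally uniform convergence, such that the zero set of each $P\in\mathcal G$ meets every FB domain.
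\end{corollary}

For example, if $E$ is any entire function and $\varepsilon$ is small enough, then every FB domain meets the curve $w^2=z^3+1+\varepsilon E(z,w)$.

\smallskip
$\bullet$ \ Theorem \ref{MT} is derived from an existence theorem. Let $P$ be an entire function with zero set $C$ that vanishes to first order on each component. Let $\lambda$ be the Lebesgue measure.

\begin{theorem}\label{ET}
Suppose that $g(U)\ge k(U)$ for some admissible $U$. Then, for infinitely many $\sigma\in(0,1)$, there is an entire function $H_\sigma\not\equiv0$ such that
\begin{equation}\label{L2}
\int_{\CC^2}|H_\sigma|^2\,|P|^{-2\sigma}\,d\lambda<\infty .
\end{equation}
\end{theorem}

This excludes more than FB domains. For a holomorphic map $F:\CC^2\to\CC^2$ with Jacobian $JF\not\equiv0$, let $n_F(r)$ be the essential supremum over $y\in\CC^2$ of the number of solutions of $F(x)=y$, $|x|<r$.

\begin{corollary}\label{C2}
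Suppose that $g(U)\ge k(U)$ for some admissible $U$. Then:

{\rm a)} every holomorphic map $F:\CC^2\to\CC^2\setminus C$ with $JF\not\equiv0$ satisfies $n_F(r)/r^N\to\infty$ as $r\to\infty$, for every $N$;

{\rm b)} every simply connected domain in $\CC^2\setminus C$ has an infinite-dimensional space of square integrable holomorphic functions;

{\rm c)} if $C$ is smooth, there is no injective holomorphic map $\Theta:C\times\CC\to\CC^2$ with $\Theta(x,0)=x$.
\end{corollary}

Part c) complements a theorem of F.~Forstneri\v c and E.~F.~Wold \cite{FW}, who embed $C\times\CC$ in $\CC^2$ so that $\Theta(x,0)=x$ holds approximately on any given compact subset of $C$.

We do not obtain a full classification of omitted curves. Our results say nothing about curves of genus zero, such as two lines. They also leave open whether an omitted curve can have positive genus while satisfying \eqref{ineq} in every ball.

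\smallskip
$\bullet$ \ The proof of Theorem \ref{ET} replaces the compactification by an intersection number. From the handles of $C\cap U$ we build a compactly supported 2-form $\alpha_s$ on $\CC^2\setminus C$ that is closed for the connection $d+is\,d\arg P$. The argument principle shows that $\int\alpha_s\wedge\overline{\alpha_s}>0$ for small $s>0$. The harmonic part of $\alpha_s$ then supplies $H_\sigma$.

The ingredients are classical. We use J.~Milnor's exact sequence of an infinite cyclic covering \cite{M} and $L^2$ Hodge theory on complete K\"ahler manifolds, as in M.~Gromov's paper \cite{G}. The computation of the intersection number is a de Rham counterpart of expanding the Levine--Tristram form \cite{Le,T} near the trivial character. For polynomials, forms $H P^{-\sigma}dz\wedge dw$ are familiar from O.~Zariski's theory of cyclic multiple planes \cite{Z}.

\section{Preliminaries}

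Put $V=\CC^2\setminus C$. Forms and (co)homology have complex coefficients. We write $\mathcal A^p_c$ for smooth compactly supported $p$-forms and $H^p_c$ for cohomology with compact supports.

\subsubsection*{Argument principle}

$\bullet$ \ The real form $\theta=\operatorname{Im}(dP/P)$ is closed on $V$ and locally integrable on $\CC^2$. The Poincar\'e--Lelong formula $d\theta=2\pi[C]$ means that
\begin{equation}\label{AP}
\int_{\CC^2}\theta\wedge d\gamma=2\pi\int_C\gamma,\qquad\gamma\in\mathcal A^2_c(\CC^2).
\end{equation}

\subsubsection*{Logarithmic covering}

$\bullet$ \ Introduce the covering
$$\pi:\widetilde V=\{(x,\xi)\in V\times\CC:\ e^{\xi}=P(x)\}\to V .$$
Its deck group is generated by $\tau(x,\xi)=(x,\xi+2\pi i)$. The function $\varphi=\operatorname{Im}\xi$ satisfies $d\varphi=\pi^*\theta$ and $\varphi\circ\tau=\varphi+2\pi$.

Let $U$ be a convex domain that meets $C$. Put $W=U\setminus C$ and $\widetilde W=\pi^{-1}(W)$. The set $W$ is connected, and $\theta$ has period $2\pi$ on a small loop around $C$. Hence $\widetilde W$ is connected. In particular, $\widetilde V$ is connected.

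\smallskip
$\bullet$ \ Summation over the sheets defines a map $\pi_*:\mathcal A^p_c(\widetilde W)\to\mathcal A^p_c(W)$ that commutes with $d$. A partition of unity shows that it is surjective. We need to know how far it is from being surjective in cohomology.

\begin{lemma}\label{TL}
If $U$ is admissible, then $k(U)<\infty$, and the image of $\pi_*:H^2_c(\widetilde W)\to H^2_c(W)$ has codimension at most $k(U)-1$.
\end{lemma}

The proof is given in Appendix \ref{A1}.

\subsubsection*{Twisted forms}

$\bullet$ \ For real $s$, put $D_s=d+is\,\theta\wedge$. This is a flat unitary connection on the trivial line bundle over $V$. On $\widetilde V$ it takes the form $D_s=e^{-is\varphi}\,d\,e^{is\varphi}$. For 2-forms on $V$, consider the Hermitian pairing
$$Q(\alpha,\alpha')=\int_V\alpha\wedge\overline{\alpha'} .$$

\begin{lemma}\label{HL}
Let $0<s<1$. Suppose that $\alpha\in\mathcal A^2_c(V)$ satisfies $D_s\alpha=0$ and $Q(\alpha,\alpha)>0$. Then, for $\sigma=s$ or for $\sigma=1-s$, there is an entire function $H_\sigma\not\equiv0$ satisfying \eqref{L2}.
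\end{lemma}

The proof is given in Appendix \ref{A2}.

\section{The form $\alpha_s$}

In Subsections \ref{s1}--\ref{s3}, $U$ is an admissible domain with $g(U)\ge k:=k(U)$. We construct a form that satisfies the hypotheses of Lemma \ref{HL} for all small $s>0$.

\subsection{Construction of closed forms near the handles}\label{s1}

$\bullet$ \ Removing a discrete set from a surface does not change its genus. Therefore the regular part of $C\cap U$ contains $k$ disjoint compact tori with one hole. Denote their interiors by $\Sigma_1,\dots,\Sigma_k$.

Each $\Sigma_j$ contains two loops that cross transversally exactly once. Their Poincar\'e duals are real closed forms $p_j,q_j$ with compact support in $\Sigma_j$, and we may assume $\int_{\Sigma_j}p_j\wedge q_j=1$. The forms $a_j=p_j+iq_j$ satisfy
\begin{equation}\label{pos}
i\int_C a_j\wedge\overline{a_l}=2\delta_{jl}.
\end{equation}

$\bullet$ \ Choose a tubular neighbourhood $N_j\subset U$ of $\Sigma_j$ with $N_j\cap C=\Sigma_j$, and let $\rho_j:N_j\to\Sigma_j$ be its smooth retraction. Let $\chi_j\in C_c^\infty(N_j)$ equal one on a neighbourhood of $\operatorname{supp}a_j$ in $\CC^2$. Put
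$$A_j=\chi_j\,\rho_j^*a_j\in\mathcal A^1_c(U).$$
The restriction of $A_j$ to $C$ is $a_j$.

The form $dA_j=d\chi_j\wedge\rho_j^*a_j$ vanishes near every point of $C$. Indeed, $d\chi_j=0$ near $\operatorname{supp}a_j$, $\rho_j^*a_j=0$ near the other points of $\Sigma_j$, and $\chi_j=0$ near $C\setminus\Sigma_j$. Thus $dA_j$ defines a class in $H^2_c(W)$.

\subsection{Construction of the twisted family}\label{s2}

$\bullet$ \ By Lemma \ref{TL}, the $k$ classes $[dA_j]$ are linearly dependent modulo the image of $\pi_*$. So there are constants $c_1,\dots,c_k$, not all zero, such that $A=\sum c_jA_j$ satisfies
$$dA=\pi_*\beta+d\eta,\qquad\beta\in\mathcal A^2_c(\widetilde W),\quad d\beta=0,\quad\eta\in\mathcal A^1_c(W).$$
Write $\eta=\pi_*\widetilde\eta$ and replace $\beta$ by $\beta+d\widetilde\eta$. Then $dA=\pi_*\beta$. Define
$$\alpha_s=\pi_*\big(e^{-is\varphi}\beta\big),\qquad s\in\mathbb R .$$
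These forms depend smoothly on $s$ and are supported in the fixed compact set $\pi(\operatorname{supp}\beta)\subset V$. Since $d\beta=0$ and $d\varphi=\pi^*\theta$, we have
\begin{equation}\label{fam}
d\alpha_s+is\,\theta\wedge\alpha_s=0,\qquad\alpha_0=dA .
\end{equation}

\subsection{Computation of the intersection number}\label{s3}

$\bullet$ \ Put $q(s)=Q(\alpha_s,\alpha_s)$. This is a smooth real function. By the Stokes theorem in $\CC^2$,
$$q(0)=\int_{\CC^2}dA\wedge d\overline A=0 .$$
Let $\dot\alpha=\partial_s\alpha_s|_{s=0}$. Differentiating \eqref{fam} gives $d\dot\alpha=-i\,\theta\wedge dA$. Since $\dot\alpha$ has compact support in $V$, integration by parts gives
$$\int_V\dot\alpha\wedge d\overline A=-\int_V d\dot\alpha\wedge\overline A=i\int_V\theta\wedge dA\wedge\overline A .$$
The derivative $q'(0)$ is the sum of this number and its conjugate. Hence
$$q'(0)=i\int_V\theta\wedge\big(dA\wedge\overline A-A\wedge d\overline A\big)=\int_{\CC^2}\theta\wedge d\big(iA\wedge\overline A\big).$$
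The argument principle \eqref{AP} and formula \eqref{pos} now yield
\begin{equation}\label{der}
q'(0)=2\pi\int_C iA\wedge\overline A=4\pi\sum_{j=1}^k|c_j|^2>0 .
\end{equation}

$\bullet$ \ Thus there is $s_0\in(0,1/2)$ such that $Q(\alpha_s,\alpha_s)>0$ for $0<s<s_0$. By \eqref{fam}, Lemma \ref{HL} applies for each such $s$. The pairs $\{s,1-s\}$ are disjoint, so we obtain infinitely many exponents $\sigma$. Theorem \ref{ET} is proved.

\subsection{Proofs of Theorem \ref{MT} and the corollaries}

$\bullet$ \ {\it Proof of Corollary \ref{C2}.} Take distinct exponents $\sigma_1,\sigma_2,\dots$ provided by Theorem \ref{ET}, and denote the integrals \eqref{L2} by $I_1,I_2,\dots$. The functions
$$G_j=(H_{\sigma_j}\circ\pi)\,e^{-\sigma_j\xi}\in\mathcal O(\widetilde V)$$
are eigenfunctions of $\tau^*$ with the distinct eigenvalues $e^{-2\pi i\sigma_j}$. So they are linearly independent. Since $\widetilde V$ is connected, they remain independent on every nonempty open subset.

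\smallskip
a) The map $F$ lifts to $\widetilde F:\CC^2\to\widetilde V$, and the image of $\widetilde F$ has interior points. Hence the entire functions $f_j=(G_j\circ\widetilde F)\,JF$ are linearly independent. The change of variables formula gives
$$\int_{|x|<r}|f_j|^2\,d\lambda\le n_F(r)\,I_j .$$
Suppose that $n_F(r)\le cr^N$ along a sequence $r\to\infty$. Monomials are orthogonal on balls centred at the origin, and the squared norm of a monomial of degree $m$ is a positive multiple of $r^{2m+4}$. So every $f_j$ is a polynomial of degree at most $(N-4)/2$. This contradicts their independence.

\smallskip
b) Over a simply connected domain $\Omega\subset V$, the covering $\pi$ has a holomorphic section. The pullbacks of the $G_j$ by this section are linearly independent, and they belong to $L^2(\Omega)$ by \eqref{L2}.

\smallskip
c) Suppose that $\Theta$ exists. It is biholomorphic onto its image, and $\Theta^{-1}(C)=C\times\{0\}$ by injectivity. Let $\Delta\subset C$ be a coordinate disc, and let $t$ be the coordinate on the factor $\CC$. On $\Delta\times\CC$ we have $P\circ\Theta=te^{\kappa}$ with $\kappa$ holomorphic. For $\sigma=\sigma_1$, the holomorphic function
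$$f=(H_\sigma\circ\Theta)\,e^{-\sigma\kappa}\,J\Theta$$
is not identically zero, and $\int_{\Delta\times\CC}|f|^2|t|^{-2\sigma}d\lambda\le I_1$. But the powers of $t$ are orthogonal on circles, and $|t|^{2m-2\sigma}$ is not integrable at infinity for any $m\ge0$. Hence $f\equiv0$, a contradiction. \qed

\medskip
$\bullet$ \ {\it Proof of Theorem \ref{MT}.} An FB domain that omits $C$ is the image of an injective holomorphic map $F:\CC^2\to V$. For this map $n_F\equiv1$. By Corollary \ref{C2}~a), no admissible $U$ satisfies $g(U)\ge k(U)$. \qed

\medskip
$\bullet$ \ {\it Proof of Corollary \ref{C1}.} a) Let $C'$ be a component of positive genus. Every loop in $\CC^2\setminus C'$ can be moved off $C$, so $\pi_1(\CC^2\setminus C')$ is a quotient of $\pi_1(\CC^2\setminus C)$. Hence $U=\CC^2$ is admissible for $C'$, with $k(U)=1$ and $g(U)\ge1$. By Theorem \ref{MT}, $C'$ meets every FB domain.

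\smallskip
b) Let $\mathcal G$ consist of the entire functions $P$ for which there is a ball $B$ with two properties: zero is a regular value of $P$ on $\overline B$ and of $P|_{\partial B}$, and the surface $\{P=0\}\cap\overline B$ is connected and has positive genus. For such $P$ we have $k(B)=1\le g(B)$, so the zero set meets every FB domain.

The set $\mathcal G$ is open. Indeed, let $P_0\in\mathcal G$, and let $P_1$ be close to $P_0$ on a ball larger than $B$. Then the regularity conditions hold for all functions $(1-t)P_0+tP_1$, $0\le t\le1$. By Ehresmann's theorem, their zero sets in $\overline B$ are diffeomorphic.

The set $\mathcal G$ is dense. The polynomials of degrees $d\ge3$ that define smooth projective curves are dense in $\mathcal O(\CC^2)$. The affine zero set of such a polynomial is smooth and connected, of genus $(d-1)(d-2)/2\ge1$. On this real algebraic manifold, the proper polynomial function $|x|^2$ has only finitely many critical values. So the curve is transverse to every large sphere centred at the origin, and its part inside that sphere is diffeomorphic to the whole curve. Thus the polynomial belongs to $\mathcal G$. \qed

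\medskip
The last argument also shows that $w^2-z^3-1\in\mathcal G$, which gives the example in the Introduction.

\appendix

\section{Proof of Lemma \ref{TL}}\label{A1}

The sequence of complexes
$$0\longrightarrow\mathcal A^*_c(\widetilde W)\xrightarrow{\ \tau^*-1\ }\mathcal A^*_c(\widetilde W)\xrightarrow{\ \pi_*\ }\mathcal A^*_c(W)\longrightarrow0$$
is exact. The first map is injective because a $\tau$-invariant form with compact support is zero. To check the middle term, let $\pi_*\gamma=0$ and put $\gamma'=-\sum_{m\ge0}(\tau^m)^*\gamma$. Then $(\tau^*-1)\gamma'=\gamma$. The form $\gamma'$ vanishes where $\varphi$ is large and positive. Where $\varphi$ is large and negative, it equals $-\pi^*\pi_*\gamma=0$. Its support lies over a compact subset of $W$, and is therefore compact.

Put $L=H^3_c(\widetilde W)$, and let $T:L\to L$ be induced by $\tau^*-1$. Since $\widetilde W$ is connected and $\tau$ preserves orientation, $H^4_c(\widetilde W)=\CC$ and $\tau^*-1$ vanishes on it. We obtain the exact sequence
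\begin{equation}\label{seq}
H^2_c(\widetilde W)\xrightarrow{\ \pi_*\ }H^2_c(W)\longrightarrow L\xrightarrow{\ T\ }L\longrightarrow H^3_c(W)\longrightarrow\CC\longrightarrow0 .
\end{equation}
Thus the codimension to be estimated equals $\dim\ker T$.

\smallskip
Since $U$ is diffeomorphic to $\mathbb R^4$, we have $H^2_c(U)=H^3_c(U)=0$. The exact sequence of the closed subset $C\cap U\subset U$ gives $H^3_c(W)\cong H^2_c(C\cap U)$. Deleting the discrete set of singular points does not change the latter space. So its dimension is the number of connected components of the regular part of $C\cap U$, which is $k(U)$. By Poincar\'e duality, $H^3_c(W)\cong H_1(W)$, so $k(U)$ is finite. Now \eqref{seq} gives
\begin{equation}\label{cok}
\dim\operatorname{coker}T=k(U)-1 .
\end{equation}

\smallskip
Choose generators $\mu,\ell_1,\dots,\ell_r$ of $\pi_1(W)$ such that $\theta$ has period $2\pi$ on $\mu$. Multiplying the $\ell_j$ by powers of $\mu$, we may assume that $\theta$ has period zero on each $\ell_j$. Then $\pi_1(\widetilde W)$ is generated by the elements $\mu^m\ell_j\mu^{-m}$, $m\in\mathbb Z$. Hence $L\cong H_1(\widetilde W)$ is a finitely generated module over the principal ideal domain $R=\CC[t,t^{-1}]$, where $t$ acts as $\tau^*$.

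So $L$ is the direct sum of a free module $R^n$ and a module of finite dimension over $\CC$. On the first summand, $T=t-1$ is injective. On the second, the kernel and cokernel of $T$ have equal dimensions. Therefore $\dim\ker T\le\dim\operatorname{coker}T$, and \eqref{cok} completes the proof. \qed

\section{Proof of Lemma \ref{HL}}\label{A2}

The map $x\mapsto(x,1/P(x))$ embeds $V$ as a closed submanifold of $\CC^3$. Equip $V$ with the induced complete K\"ahler metric, and let $\omega$ be its K\"ahler form. Write $D=D_s$. The pairing $Q$ is continuous on $L^2$ 2-forms.

\smallskip
Let $\mathcal E$ be the $L^2$ closure of $D\mathcal A^1_c(V)$. Decompose $\alpha=h+e$ with $e\in\mathcal E$ and $h\perp\mathcal E$. In the sense of distributions, $De=0$, $Dh=0$ and $D^*h=0$. By elliptic regularity, $h$ is smooth.

If $\eta\in\mathcal A^1_c(V)$ and $\gamma$ is an $L^2$ 2-form with $D\gamma=0$, then integration by parts gives $Q(D\eta,\gamma)=0$. By continuity, $Q(e,h)=Q(e,e)=0$. Consequently,
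$$0<Q(\alpha,\alpha)=Q(h,h)=\|h^+\|^2-\|h^-\|^2,$$
where $h^\pm=(h\pm *h)/2$ and $*$ is the complex linear Hodge star. So $h^+\ne0$. Since $D^*=-{*}D{*}$, we have $Dh^+=0$ and $D^*h^+=0$.

\smallskip
On a K\"ahler surface, a self-dual form decomposes pointwise orthogonally as
$$h^+=h^{2,0}+h^{0,2}+f\omega .$$
We show that $f=0$. The form $e^{is\varphi}\pi^*h^+$ is closed and coclosed on $\widetilde V$, hence harmonic. The K\"ahler Laplacian preserves types and commutes with multiplication by $\omega$. So $e^{is\varphi}\pi^*f$ is a harmonic function, that is, $D^*Df=0$. Also $f\in L^2(V)$.

By completeness, there are compactly supported cut-off functions $\psi_m$ that equal one on an exhausting sequence of compact sets and satisfy $\sup|d\psi_m|\to0$. Pairing $D^*Df=0$ with $\psi_m^2f$ gives
$$\|D(\psi_mf)\|^2=\|f\,d\psi_m\|^2\longrightarrow0 .$$
Thus $Df=0$, and $e^{is\varphi}\pi^*f$ is constant on the connected manifold $\widetilde V$. But $\tau^*$ multiplies this function by $e^{2\pi is}\ne1$. Hence $f=0$.

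\smallskip
The forms $Dh^{2,0}$ and $Dh^{0,2}$ have types $(2,1)$ and $(1,2)$, and their sum is zero. So both vanish. Therefore
$$e^{is\varphi}\pi^*h^{2,0}=G\,dz\wedge dw,\qquad e^{-is\varphi}\pi^*\overline{h^{0,2}}=G'\,dz\wedge dw,$$
where $G$ and $G'$ are holomorphic on $\widetilde V$ and are not both zero. They satisfy $G\circ\tau=e^{2\pi is}G$ and $G'\circ\tau=e^{-2\pi is}G'$. The $L^2$ norm of a $(2,0)$-form does not depend on the metric. Hence $|G|^2$ and $|G'|^2$, which are functions on $V$, are integrable with respect to $\lambda$.

If $G\not\equiv0$, put $\sigma=1-s$ and $H_\sigma=Ge^{\sigma\xi}$. Otherwise, put $\sigma=s$ and $H_\sigma=G'e^{\sigma\xi}$. In both cases $H_\sigma$ is $\tau$-invariant, so it is a nonzero holomorphic function on $V$, and it satisfies \eqref{L2}. Since $|P|^{2\sigma}$ is locally bounded, $H_\sigma$ is locally square integrable on $\CC^2$. By the $L^2$ Riemann extension theorem, it extends across $C$ to an entire function. \qed

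\begin{thebibliography}{99}

\bibitem{BS} E.~Bedford, J.~Smillie. Fatou--Bieberbach domains arising from polynomial automorphisms. {\it Indiana Univ. Math. J.} 40 (1991), 789--792.

\bibitem{BF} G.~Buzzard, J.~E.~Forn{\ae}ss. An embedding of $\CC$ in $\CC^2$ with hyperbolic complement. {\it Math. Ann.} 306 (1996), 539--546.

\bibitem{CG} J.~Carlson, P.~Griffiths. A defect relation for equidimensional holomorphic mappings between algebraic varieties. {\it Ann. of Math.} 95 (1972), 557--584.

\bibitem{FK} F.~Forstneri\v c, F.~Kutzschebauch. The first thirty years of Anders\'en--Lempert theory. arXiv:2111.08802.

\bibitem{FW} F.~Forstneri\v c, E.~F.~Wold. Runge tubes in Stein manifolds with the density property. arXiv:1801.07645.

\bibitem{G} M.~Gromov. K\"ahler hyperbolicity and $L_2$-Hodge theory. {\it J. Differential Geom.} 33 (1991), 263--292.

\bibitem{K} K.~Kodaira. Holomorphic mappings of polydiscs into compact complex manifolds. {\it J. Differential Geom.} 6 (1971), 33--46.

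\bibitem{Le} J.~Levine. Knot cobordism groups in codimension two. {\it Comment. Math. Helv.} 44 (1969), 229--244.

\bibitem{Lo} S.~{\L}ojasiewicz. Triangulation of semi-analytic sets. {\it Ann. Scuola Norm. Sup. Pisa} 18 (1964), 449--474.

\bibitem{M} J.~Milnor. Infinite cyclic coverings. In: {\it Conference on the Topology of Manifolds}, Prindle, Weber \& Schmidt, 1968, 115--133.

\bibitem{N} Y.~Nishimura. Applications holomorphes injectives de $\CC^2$ dans lui-m\^eme qui exceptent une droite complexe. {\it J. Math. Kyoto Univ.} 24 (1984), 755--761.

\bibitem{RR} J.-P.~Rosay, W.~Rudin. Holomorphic maps from $\CC^n$ to $\CC^n$. {\it Trans. Amer. Math. Soc.} 310 (1988), 47--86.

\bibitem{T} A.~G.~Tristram. Some cobordism invariants for links. {\it Proc. Cambridge Philos. Soc.} 66 (1969), 251--264.

\bibitem{Z} O.~Zariski. On the irregularity of cyclic multiple planes. {\it Ann. of Math.} 32 (1931), 485--511.

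\end{thebibliography}

\end{document}
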